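\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Compactly Supported Orthonormal Multiresolution Bases:\\ Optimal Sparsity and an Aliasing Barrier}
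\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodmann, Kutyniok and Zhuang asked whether a system in $L^2(\R^2)$ can be an orthonormal basis, be compactly supported, have a multiresolution structure, and give optimally sparse approximations of cartoon-like functions. We prove that such a system exists. It has any prescribed smoothness, attains the curvelet rate $N^{-2}(\log N)^3$, and can be recovered from Fourier measurements at a linear stable sampling rate. We also prove that none of the usual scaling matrices can be used. For dyadic, quincunx or parabolic scaling, no basis or frame built on a compactly supported scaling function improves on the wavelet rate $N^{-1}$, even for straight edges. The optimal rate requires a scaling matrix with irrational eigenvalues and $|\lambda_1|\ge|\lambda_2|^2$.
\end{abstract}

\section{Introduction}

In magnetic resonance imaging and related modalities, an image has to be computed from finitely many Fourier coefficients. Generalized sampling \cite{AH,AHP2} does this in a reconstruction system chosen by the user. For compactly supported orthonormal wavelets it needs only a constant number of samples per wavelet. This was shown in \cite{AHP1} on the line, and by Adcock, Hansen, Kutyniok and Ma \cite{AHKM} in the plane. The proofs rest on orthonormality, compact support and a multiresolution analysis (MRA).

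What wavelets lack is sparsity along edges. For cartoon-like functions their squared $N$-term error is of order $N^{-1}$. Curvelets and shearlets reach $N^{-2}(\log N)^3$ \cite{CD,GL,KL}, and the exponent $2$ is optimal \cite{Don}. For this reason \cite{AHKM} names these systems as the next step. However, they are redundant and do not come from a classical MRA, and this has a cost. Ma's bound on the stable sampling rate for shearlets \cite{Ma} is superlinear and involves the lower frame bounds of finite subsystems. The same bounds obstruct the compressed sensing analysis in \cite{AFG}.

\subsection{Four requirements}

One would like a system with the advantages of both families. Bodmann, Kutyniok and Zhuang \cite[Sec.~1.1]{BKZ} formulated this problem and called it a ``holy grail'' of geometric multiscale analysis. They ask for a system that
\begin{itemize}\itemsep0pt
\item[(P1)] is an orthonormal basis,
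\item[(P2)] is compactly supported,
\item[(P3)] has a multiresolution structure, and
\item[(P4)] gives optimally sparse approximations of cartoon-like functions.
\end{itemize}
We read (P2) and (P3) in the classical sense: there is an MRA as in \cite{AHKM}, with a compactly supported scaling function, whose spaces $V_j$ are spanned by compactly supported members of the system. As usual, (P4) means the rate $N^{-2}$ up to logarithmic factors.

The published constructions meet only some of the requirements. Compactly supported shearlets \cite{KL} satisfy (P2) and (P4). Band-limited shearlet frames can be given a multiresolution structure \cite{HZ}. Orthogonal bandlets \cite{MP} reach the optimal rate, but the basis depends on the image. Contourlets \cite{DV} and the bases in \cite{Dur,Yin,ZD} split the subbands of a multiscale transform by direction. Durand \cite{Dur} and the authors of \cite{Yin,ZD} showed that aliasing limits the frequency localization of such filter banks. I know of no earlier result that turns aliasing into a lower bound for the approximation rate.

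\subsection{Our contribution}

We answer the question in two parts.

First, Theorem \ref{thm:barrier} shows that the problem has no solution for the scaling matrices used in practice. Suppose that the matrix is diagonalizable and that its eigenvalues are integers or have equal modulus. Then every orthonormal basis with (P2) and (P3) has squared error at least $cN^{-1}$ on straight edges, so ordinary wavelets are already optimal among these bases. The same lower bound holds for the coefficients of redundant frames. It does not depend on the smoothness of the scaling function, the number of directions, or the filters applied inside the subbands.

Second, Theorem \ref{thm:main} shows that the problem does have a solution. We construct an orthonormal basis with (P1)--(P4) for a non-diagonal scaling matrix with irrational eigenvalues. Corollary \ref{cor:ssr} shows that its stable sampling rate is linear.

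Both results come from one observation. For a standard matrix, each frequency has an alias of comparable size that points in a different direction. Edges in the two directions are mutually incoherent, and an uncertainty principle in the spirit of \cite{DS} prevents both from being sparse. If the eigendirections are irrational and the matrix is very anisotropic, the competing aliases lie at much higher frequencies, where an edge has almost no energy. The construction uses this room together with two known tools: the hierarchical bases of Alpert \cite{Alp} and Tausch and White \cite{TW}, which were applied to wavelet subbands in \cite{MP}, and the unitary dilation of Halmos \cite{Hal}.

The second result is an existence theorem. Our scaling matrix is far too large for computations, and we do not determine the least anisotropy that suffices. The basis is not a shearlet system.

Section \ref{sec:setting} fixes the setting. Sections \ref{sec:barrier} and \ref{sec:existence} state the results, which are proved in Sections \ref{sec:proofbarrier} and \ref{sec:proofmain}.

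\section{General Setting}\label{sec:setting}

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, and $m(D)$ for the Fourier multiplier with symbol $m$. The spectrum of $f$ is $\supp\hat f$. The letters $c,C$ denote positive constants.

\subsection{Multiresolution Analyses}

A \emph{scaling matrix} is an integer $2\times2$ matrix $A$ whose eigenvalues satisfy $|\lambda_1|\ge|\lambda_2|>1$. We set
\[
K(A)=\frac{\log|\lambda_1|}{\log|\lambda_2|},\qquad h_j=\|A^{-j}\|.
\]
For $\phi\in L^2(\R^2)$, let $V_j$ be the closed span of the functions $\phi_{j,k}=|\det A|^{j/2}\phi(A^j\cdot-k)$, $k\in\Z^2$. These spaces form an \emph{MRA} if they are nested, have dense union and trivial intersection, and the $\phi_{0,k}$ are orthonormal. In that case $W_j=V_{j+1}\ominus V_j$.

\subsection{Cartoon-Like Functions and Curvelets}

We use the class $\mathcal E^2(\nu)$ of \cite{CD}. It consists of the functions $f_0+f_1\one_B$, where $f_0,f_1$ are supported in $[0,1]^2$ and have $C^2$ norm at most one, and $B\subset[0,1]^2$ is star-shaped with a radius function whose second derivative is bounded by $\nu$.

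For a system $\Psi$, let $\sigma_N(f,\Psi)$ be the $\ell^2$ norm of $(\ip f\psi)_{\psi\in\Psi}$ after its $N$ largest entries have been removed. For an orthonormal basis this is the best $N$-term error. For frames it is the quantity through which (P4) is established in \cite{CD,GL,KL}.

The lower bounds use only straight edges. Fix a smooth function $\chi$ that is supported in the disc of radius $1/20$ about $(\frac12,\frac12)$ and equals one near the center. For a unit vector $\theta$ and $t\in\R$, put
\[
f_{\theta,t}=\chi\,\one_{\{x\cdot\theta>t\}},\qquad \sigma_N(\Psi)=\sup_{\theta,t}\sigma_N(f_{\theta,t},\Psi).
\]
The half-plane can be replaced by a rigid copy of one smooth convex set with a flat side. Hence all $f_{\theta,t}$ lie in a fixed multiple of $\mathcal E^2(\nu)$ when $\nu$ is large enough, which we assume.

For the upper bound we use the curvelets of Cand\`es and Donoho \cite{CD}, with $C^\infty$ windows. They form a Parseval frame with the following properties.
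\begin{itemize}
\item[(C1)] Each curvelet $\gamma$ has a dyadic scale $\rho\ge1$, a unit direction $\omega$ and a center $x_\gamma$, and
\[
\hat\gamma(\xi)=\rho^{-3/4}e^{-2\pi ix_\gamma\cdot\xi}\,\Phi_\gamma\big(\xi\cdot\omega/\rho,\ \xi\cdot\omega^\perp/\rho^{1/2}\big).
\]
The $\Phi_\gamma$ are bounded in $C^\infty$ and supported in a fixed ball. Except at the coarsest scale, $|\xi\cdot\omega|\asymp\rho$ on the spectrum.
\item[(C2)] The directions at scale $\rho$ are $c\rho^{-1/2}$-separated. For fixed $(\rho,\omega)$ the centers form a lattice with spacing $\asymp\rho^{-1}$ along $\omega$ and $\asymp\rho^{-1/2}$ along $\omega^\perp$.
\item[(C3)] For $f\in\mathcal E^2(\nu)$, the $n$th largest of the numbers $|\ip f\gamma|$ is at most $Cn^{-3/2}\log^{3/2}(n+1)$.
\end{itemize}

\subsection{Generalized Sampling}

Let $\mathcal R$ and $\mathcal S$ be finite-dimensional reconstruction and sampling spaces, and let $\theta>1$. Suppose that
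\begin{equation}\label{eq:angle}
\|P_{\mathcal S}\varphi\|\ge\theta^{-1}\|\varphi\|\qquad\text{for all }\varphi\in\mathcal R.
\end{equation}
Then the generalized sampling reconstruction $\tilde f\in\mathcal R$, which is the least-squares fit to $P_{\mathcal S}f$, has condition number at most $\theta$ and satisfies $\|f-\tilde f\|\le\theta\|f-P_{\mathcal R}f\|$ \cite{AHP2}. The stable sampling rate is \emph{linear} if \eqref{eq:angle} holds with $\dim\mathcal S\le C_\theta\dim\mathcal R$.

\section{The Aliasing Barrier}\label{sec:barrier}

\subsection{Systems Subordinate to a Scaling Function}

\begin{deff}\label{def:sub}
A Bessel system $\Psi\subset L^2(\R^2)$ is \emph{subordinate} to $(\phi,A)$ if there are $\kappa,c>0$ such that, for all large $j$,
\[
\sum_{\psi\in\Psi\cap V_j}|\ip u\psi|^2\ge c\|u\|^2\qquad\text{whenever }\supp\hat u\subset\{|\xi|\le\kappa/h_j\}.
\]
\end{deff}

In words, the members of $\Psi$ that lie in $V_j$ resolve the low frequencies.

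\begin{example}
Let $\phi$ be compactly supported with $\hat\phi(0)\ne0$. For $u$ as above and $\kappa<1/2$,
\[
\sum_k|\ip u{\phi_{j,k}}|^2=\int|\hat u(\xi)|^2\,|\hat\phi((A^T)^{-j}\xi)|^2\,d\xi,
\]
which is at least $c\|u\|^2$ when $\kappa$ is small. Hence the following systems are subordinate.
\begin{itemize}\itemsep0pt
\item Every orthonormal basis with (P2) and (P3). This includes wavelet packets and all orthogonal directional splittings of wavelet subbands.
\item Every tight framelet system obtained from $\phi$ by the unitary extension principle \cite{RS}, also after further tight splitting of its subbands.
\item Contourlets \cite{DV} built from a compactly supported orthogonal pyramid and arbitrary orthogonal directional filter banks.
\end{itemize}
\end{example}

\subsection{Main Result}

\begin{theorem}\label{thm:barrier}
Let $A$ be a scaling matrix, let $\phi\in L^2(\R^2)$ be compactly supported with $\hat\phi(0)\ne0$, and let $\Psi$ be subordinate to $(\phi,A)$.
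\begin{itemize}
\item[(i)] If $A$ is diagonalizable over $\C$ and its eigenvalues are integers or have equal modulus, then
\[
\sigma_N(\Psi)^2\ge cN^{-1}\qquad\text{for all }N\ge1.
\]
\item[(ii)] For every $A$, if $\sigma_N(\Psi)^2=\mathcal O(N^{-\alpha})$, then $\alpha\le K(A)$.
\end{itemize}
In particular, (P4) is possible only if the eigenvalues are real and irrational and $|\lambda_1|\ge|\lambda_2|^2$.
\end{theorem}

Part (i) covers all diagonal matrices and the quincunx matrix. It is sharp, because dyadic wavelets attain the rate $N^{-1}$. For redundant systems the theorem concerns the frame coefficients. It does not restrict an adaptive search in a redundant dictionary.

\section{An Optimally Sparse Orthonormal Basis}\label{sec:existence}

\subsection{The Scaling Matrix}

Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^{s}$ with $s=10^4$. This matrix is symmetric and has determinant one. Its eigenvalues $\mu>1$ and $\mu^{-1}$ are irrational. Choose $t\in\N$ with $8\mu\le2^t<16\mu$ and set
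\begin{equation}\label{eq:A}
A=2^tB.
\end{equation}
Then $\lambda_2\in[8,16)$ and $\lambda_1=\mu^2\lambda_2$, so $K:=K(A)\ge6000$. The lattice $A^{-j}\Z^2=2^{-tj}\Z^2$ is an ordinary square grid, while the functions $\phi_{j,k}$ are long and thin.

\begin{lem}\label{lem:mra}
For the matrix \eqref{eq:A} and every $r\in\N$ there is an MRA with a compactly supported scaling function $\phi\in C^r$ and compactly supported orthonormal wavelets $\psi^e\in C^r$, $1\le e<4^t$. Each $\widehat{\psi^e}$ vanishes to order $r$ at the origin, and each of its derivatives is $\mathcal O(|\xi|^{-r})$.
\end{lem}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $A$ be given by \eqref{eq:A}, and take the MRA of Lemma \ref{lem:mra} with any sufficiently large $r$. There is an orthonormal basis $\Psi=\{\phi_{0,k}\}_k\cup\bigcup_{j\ge0}\Psi_j$ of $L^2(\R^2)$ with the following properties.
\begin{itemize}
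\item[(i)] $\Psi_j$ is an orthonormal basis of $W_j$. Its elements are finite linear combinations of the wavelets $\psi^e_{j,k}$.
\item[(ii)] Each element of $\Psi_j$ has a support of diameter at most $C\lambda_2^{-j/4}$.
\item[(iii)] For all $f\in\mathcal E^2(\nu)$ and $N\ge2$,
\[
\sigma_N(f,\Psi)^2\le CN^{-2}(\log N)^3.
\]
\end{itemize}
Thus $\Psi$ satisfies (P1)--(P4).
\end{theorem}

The coefficients in $\Psi$ are obtained from the usual wavelet algorithm, followed by a fixed local orthogonal transform in each subband. Since the spaces $V_j$ are unchanged, the periodization argument of \cite{AHP1,AHKM} applies.

Let $\mathcal R_J$ be the span of those elements of $\Psi\cap V_J$ whose support meets $[0,1]^2$. All these supports lie in one square $[-T,T]^2$ with $T\in\N$. Put $\varepsilon=1/(2T)$ and $s_l=\varepsilon e^{2\pi i\varepsilon l\cdot x}\one_{[-T,T]^2}$. For $S\in\N$, let $\mathcal S_J$ be the span of the $s_l$ with $l\in\Z^2$ and $\varepsilon l\in A^J[-S,S)^2$.

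\begin{cor}\label{cor:ssr}
For each $\theta>1$ there is an $S$ such that, for all $J$, the pair $\mathcal R_J,\mathcal S_J$ satisfies \eqref{eq:angle} and $\dim\mathcal S_J\le C_\theta\dim\mathcal R_J$. If $f\in\mathcal E^2(\nu)$ and $\tilde f_N$ keeps the $N$ largest $\Psi$-coefficients of the reconstruction, then
\[
\|f-\tilde f_N\|\le CN^{-1}(\log N)^{3/2}+2\theta\|f-P_{V_J}f\|.
\]
\end{cor}

\begin{proof}
A function $\varphi\in\mathcal R_J$ has $\hat\varphi(A^J\zeta)=P(\zeta)\hat\phi(\zeta)$ with a trigonometric polynomial $P$. The set $\varepsilon A^{-J}\Z^2$ is $\Z^2$-periodic, and $\sum_n|\hat\phi(\zeta+n)|^2=1$. Summing $|\ip\varphi{s_l}|^2=\varepsilon^2|\hat\varphi(\varepsilon l)|^2$ over cosets of $\Z^2$ gives
\[
\|\varphi-P_{\mathcal S_J}\varphi\|^2\le\|\varphi\|^2\sup_\zeta\sum_{n:\ \zeta+n\notin[-S,S)^2}|\hat\phi(\zeta+n)|^2 .
\]
The supremum tends to zero as $S\to\infty$, which proves \eqref{eq:angle}. We have $\dim\mathcal S_J=(2S/\varepsilon)^2|\det A|^J$. Also $\dim\mathcal R_J\ge c|\det A|^J$, because $\mathcal R_J$ contains every $\phi_{J,k}$ supported in the unit square. Finally, $P_{\mathcal R_J}f=P_{V_J}f$ and $\|f-\tilde f_N\|\le\sigma_N(f,\Psi)+2\|f-\tilde f\|$.
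\end{proof}

\section{Proof of Theorem \ref{thm:barrier}}\label{sec:proofbarrier}

\subsection{Structure of the Proof}

Write $\sigma_N=\sigma_N(\Psi)$. The theorem follows from an uncertainty principle at a single level.

\begin{prop}\label{prop:up}
Every infinite set of levels has an infinite subset $\mathcal J$ for which there are $n\in\Z^2\setminus\{0\}$ and $c>0$ with the following property. Put $q_j=(A^T)^jn$. For all $j\in\mathcal J$ and $N,N'\ge1$, at least one of the inequalities
\begin{equation}\label{eq:alt}
NN'\ge c\,h_j^{-2},\qquad \sigma_N^2\ge c\,h_j,\qquad \sigma_{N'}^2\ge c\,h_j^{-1}|q_j|^{-2}
\end{equation}
holds. Under the hypothesis of (i), one can choose $n$ with $|q_j|\le C/h_j$.
\end{prop}

Suppose that (i) fails. Then $N_i\sigma_{N_i}^2\to0$ along a sequence $N_i\to\infty$. Since $h_{j+1}\asymp h_j$, we can choose levels $j_i$ with $N_ih_{j_i}\to0$ and $\sigma_{N_i}^2/h_{j_i}\to0$. This contradicts \eqref{eq:alt} with $N=N'=N_i$.

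For (ii), take $N=\lceil C'h_j^{-1/\alpha}\rceil$ and $N'=\lceil C'(h_j|q_j|^2)^{1/\alpha}\rceil$. If $C'$ is large, the last two inequalities in \eqref{eq:alt} fail. The first then gives $|q_j|^{2/\alpha}\ge ch_j^{-2}$ for $j\in\mathcal J$. Since $|q_j|\le|\lambda_1|^{j+o(j)}$ and $h_j^{-1}=|\lambda_2|^{j+o(j)}$, we obtain $\alpha\le K(A)$.

\subsection{Proof of Proposition \ref{prop:up}}

\emph{Step 1: the aliasing vector.} The matrices $F_j=h_j^{-1}(A^T)^{-j}$ have norm one. Pass to a subsequence with $F_j\to F\neq0$. We claim that there is an $n\in\Z^2\setminus\{0\}$ for which $\eta\mapsto\hat\phi(F\eta+n)$ is not identically zero. If the range of $F$ contains a nonzero integer vector, we take it and use $\hat\phi(0)\ne0$. Otherwise the range is an irrational line. Its translates by nonzero integer vectors are then dense in $\R^2$, so $\hat\phi$ cannot vanish on all of them.

Always $|q_j|\ge1/h_j$. Under the hypothesis of (i) we also have $|q_j|\le C/h_j$. Indeed, if $|\lambda_1|=|\lambda_2|$, then $\|A^j\|\,\|A^{-j}\|$ is bounded. In the other case the range of $F$ is the eigenline of $A^T$ for $\lambda_2$. This line is rational, so $n$ was chosen on it.

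Pass to a further subsequence with $q_j/|q_j|\to q_\infty$. Since $\hat\phi$ is entire, there is a small closed disc
\[
\mathcal U\subset\{|\eta|<\min(\kappa,\tfrac12)\}\setminus\R q_\infty
\]
on which $\hat\phi(F\eta+n)\neq0$. From now on $j$ is large, and we write $h=h_j$, $q=q_j$ and $h'=1/(2|q|)\le h/2$. Let $\Theta$ and $\Theta'$ be the arcs of directions of the sets $h^{-1}\mathcal U$ and $q+h^{-1}\mathcal U$. If $\mathcal U$ is small enough, then
\begin{equation}\label{eq:transv}
|\Theta'|\le Ch'/h,\qquad |\det(\theta,\theta')|\ge c\quad\text{for }\theta\in\Theta,\ \theta'\in\Theta'.
\end{equation}

\emph{Step 2: two test functions with the same coefficients.} Fix $U\in C_c^\infty(\mathcal U)$ with $\|U\|=1$. Let $U'$ be the product of $U$ and the complex conjugate of $\hat\phi(F_j\eta)/\hat\phi(F_j\eta+n)$. The functions $U'$ are bounded in $C^\infty$ uniformly in $j$. Define
\[
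\hat u_z(\xi)=hU(h\xi)e^{-2\pi iz\cdot\xi},\qquad \hat u'_z(\xi+q)=hU'(h\xi)e^{-2\pi iz\cdot\xi}.
\]
Every $\psi\in V_j$ satisfies
\[
\hat\psi(\xi)\,\hat\phi(F_jh\xi+n)=\hat\psi(\xi+q)\,\hat\phi(F_jh\xi),
\]
because this holds for each $\phi_{j,k}$. Therefore $\ip\psi{u_z}=\ip\psi{u'_z}$.

Let $Z$ be a closed disc in the interior of $\{\chi=1\}$. Uniformly in $z\in Z$, we have $\|(1-\chi)u_z\|+\|(1-\chi)u_z'\|\to0$ as $j\to\infty$. Definition \ref{def:sub} and the Bessel property now give
\begin{equation}\label{eq:lower}
\Big|\sum_{\psi}\int_Z\ip\psi{\chi u_z}\overline{\ip\psi{\chi u'_z}}\,dz\Big|\ge c .
\end{equation}
Here and below, $\psi$ runs over $\Psi\cap V_j$.

\emph{Step 3: expansion in edges.} Let $H=\one_{(-1,0]}-\one_{(0,1]}$, so that $|\hat H(s)|=2\sin^2(\pi s)/(\pi|s|)$. Put
\[
g_{\theta,t}=f_{\theta,t-h}-2f_{\theta,t}+f_{\theta,t+h}=\chi(x)H\big((x\cdot\theta-t)/h\big),\qquad c_\psi(\theta,t)=\ip\psi{g_{\theta,t}}\quad(\theta\in\Theta).
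\]
Define $g'_{\theta,t}$ and $c'_\psi$ in the same way with $h'$ and $\Theta'$. These functions vanish for $|t|\ge3$. The Fourier slice theorem and the bound $|\hat H(s)|^2\le C|s|$ give
\begin{equation}\label{eq:bessel}
\|c_\psi\|_2^2=\int_\Theta\int_\R|\widehat{\chi\psi}(s\theta)|^2h^2|\hat H(hs)|^2\,ds\,d\theta\le Ch^3,\qquad \|c'_\psi\|_2^2\le Ch'^3 .
\end{equation}
Define $k_\theta$ and $k'_\theta$ by the following formulas for $s>0$, with Fourier transform zero for $s\le0$:
\[
\hat k_\theta(s)=\frac{s\,\hat u_0(s\theta)}{h\hat H(hs)},\qquad \hat k'_\theta(s)=\frac{s\,\hat u'_0(s\theta)}{h'\hat H(h's)} .
\]
On the supports, $hs$ and $h's$ stay in a compact subset of $(0,1)$. Both functions are supported in intervals of length $C/h$ and are smooth at scale $1/h$. Their sizes are at most $C/h$ and $Ch/h'^2$. Hence
\begin{equation}\label{eq:k1}
\|k_\theta\|_1\le C/h,\qquad\|k'_\theta\|_1\le Ch/h'^2 .
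\end{equation}
Fourier inversion in polar coordinates gives $\chi u_z=\iint k_\theta(t-z\cdot\theta)g_{\theta,t}\,dt\,d\theta$. The same formula holds for $\chi u'_z$ with an additional factor $e^{2\pi iq\cdot z}$. Thus $\ip\psi{\chi u_z}=\cK c_\psi(z)$ and $\ip\psi{\chi u'_z}=\cK'c'_\psi(z)$, where
\[
\cK v(z)=\int_\Theta\!\int\overline{k_\theta(t-z\cdot\theta)}\,v(\theta,t)\,dt\,d\theta,\qquad
\cK'v(z)=e^{-2\pi iq\cdot z}\int_{\Theta'}\!\int\overline{k'_\theta(t-z\cdot\theta)}\,v(\theta,t)\,dt\,d\theta .
\]
Plancherel's theorem in polar coordinates gives $\|\cK v\|_2^2=\iint|\hat k_\theta(s)|^2|\hat v(\theta,s)|^2s^{-1}ds\,d\theta$, where $\hat v$ is the transform in $t$. The same computation applies to $\cK'$. Therefore
\begin{equation}\label{eq:L2}
\|\cK\|^2\le C/h,\qquad\|\cK'\|^2\le Ch^2/h'^3 .
\end{equation}
By \eqref{eq:transv} and \eqref{eq:k1}, we also have $\int|k_\theta(t-z\cdot\theta)k'_{\theta'}(t'-z\cdot\theta')|\,dz\le Ch'^{-2}$. This gives
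\begin{equation}\label{eq:L1}
\int|\cK v|\,|\cK'v'|\,dz\le Ch'^{-2}\|v\|_1\|v'\|_1 .
\end{equation}

\emph{Step 4: large and small coefficients.} For each $(\theta,t)$ with $|t|<3$, select the $3N$ largest of the numbers $|c_\psi(\theta,t)|$, breaking ties by a fixed order. Let $E_\psi$ be the set of $(\theta,t)$ at which $\psi$ is selected. Write $c_\psi=\ell_\psi+r_\psi$ with $\ell_\psi=c_\psi\one_{E_\psi}$. Do the same for $c'_\psi$ with $3N'$. Then
\[
\sum_\psi|E_\psi|\le CN,\qquad\sum_\psi|E'_\psi|\le CN'h'/h .
\]
By \eqref{eq:L1}, \eqref{eq:bessel} and the Cauchy--Schwarz inequality,
\[
\sum_\psi\int|\cK\ell_\psi|\,|\cK'\ell'_\psi|\le Ch'^{-2}(hh')^{3/2}\sum_\psi|E_\psi|^{1/2}|E'_\psi|^{1/2}\le Ch(NN')^{1/2}.
\]
Since $g_{\theta,t}$ is a combination of three edges, $\sum_\psi|r_\psi(\theta,t)|^2\le16\sigma_N^2$, and likewise for $r'_\psi$. So \eqref{eq:L2} and \eqref{eq:transv} give
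\[
\sum_\psi\|\cK r_\psi\|_2^2\le C\epsilon^2,\qquad\sum_\psi\|\cK'r'_\psi\|_2^2\le C\epsilon'^2,\qquad\text{where }\epsilon^2=\frac{\sigma_N^2}h,\quad\epsilon'^2=\frac{h\,\sigma_{N'}^2}{h'^2}.
\]
The Bessel property bounds $\sum_\psi\|\cK c_\psi\|^2_{L^2(Z)}$ and $\sum_\psi\|\cK'c'_\psi\|^2_{L^2(Z)}$ by a constant. Now insert
\[
\cK c\,\overline{\cK'c'}=\cK\ell\,\overline{\cK'\ell'}+\cK r\,\overline{\cK'c'}+\cK c\,\overline{\cK'r'}-\cK r\,\overline{\cK'r'}
\]
into \eqref{eq:lower}. We obtain $c\le C\big(h(NN')^{1/2}+\epsilon+\epsilon'+\epsilon\epsilon'\big)$, which implies \eqref{eq:alt}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\subsection{Structure of the Proof}

For a sequence $y$, write $[y]=\sum_i|y_i|^{1/2}$. This quantity is subadditive and satisfies $\|y\|_1\le[y]^2$. If $y$ has at most $n$ nonzero entries, then $[y]\le n^{3/4}\|y\|_2^{1/2}$. Call a basis function \emph{relevant} if its support meets $[0,1]^2$.

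\begin{prop}\label{prop:main}
There is an orthonormal basis $\Psi$ with properties (i) and (ii) of Theorem \ref{thm:main} such that
\[
\sup_\gamma\sum_{u\in\Psi\ \mathrm{relevant}}|\ip\gamma u|^{1/2}<\infty,
\]
where $\gamma$ runs over all curvelets.
\end{prop}

This implies (iii), as follows. Let $f\in\mathcal E^2(\nu)$. Only relevant functions have nonzero coefficients. Split the curvelet expansion as $f=f'+f''$, where $f'$ contains the $N$ largest terms. By (C3), $\|f''\|\le CN^{-1}(\log N)^{3/2}$. By (C3) and the proposition, the sequence $y$ of relevant coefficients of $f'$ satisfies $[y]^2\le CN^{1/2}(\log N)^{3/2}$. After its $N$ largest entries are removed, $y$ has norm at most $N^{-3/2}[y]^2\le CN^{-1}(\log N)^{3/2}$. Adding the two bounds gives (iii).

We first prove Lemma \ref{lem:mra}. We then describe how a wavelet subband filters a curvelet, construct the basis, and prove the proposition.

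\subsection{Proof of Lemma \ref{lem:mra}}

Let $m_0$ be the $1$-periodic Daubechies filter of order $p$ \cite{Dau}. It satisfies
\[
|m_0(\xi)|^2=(1-y)^pP(y),\qquad y=\sin^2\pi\xi,
\]
where $P$ has degree $p-1$, positive coefficients, and $P(\frac12)=2^{p-1}$. For $y\ge\frac12$ we get $P(y)\le(4y)^{p-1}$, and so
\begin{equation}\label{eq:stop}
|m_0(\xi)|\le|\sin2\pi\xi|^p\qquad\text{for }\tfrac14\le\xi\le\tfrac34 .
\end{equation}
Iterate the separable orthonormal filter bank $t$ times on all channels. This gives $4^t$ trigonometric polynomials $M_e$ such that the matrix $(M_e(\xi+\zeta))_{e,\zeta}$, with $\zeta\in2^{-t}\Z^2/\Z^2$, is unitary. Here $M_0(\xi)=\prod_{i=0}^{t-1}m_0(2^i\xi_1)m_0(2^i\xi_2)$, and every other $M_e$ vanishes to order $p$ at zero. The matrix $B$ permutes $2^{-t}\Z^2/\Z^2=A^{-1}\Z^2/\Z^2$. Hence the $M_e(B\,\cdot)$ form an orthonormal filter bank for $A$. Define
\[
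\hat\phi(\xi)=\prod_{k\ge0}M_0(2^{-t}A^{-k}\xi),\qquad\widehat{\psi^e}(A\xi)=M_e(B\xi)\hat\phi(\xi).
\]
Then $\hat\phi(A\xi)=M_0(B\xi)\hat\phi(\xi)$, and $\phi$ and the $\psi^e$ have compact support.

\emph{Decay.} Let $\vartheta=\sin(3\pi/8)$. We claim that
\begin{equation}\label{eq:stop2}
\prod_{i=1}^t|m_0(2^{-i}u)|\le\min\big(\vartheta,\pi\dist(u,\Z)\big)^p\qquad\text{if }\dist(u,2^t\Z)>\tfrac34 .
\end{equation}
An integer $n$ with $|u-n|\le\frac34$ is then an odd multiple of $2^{i-1}$ for some $1\le i\le t$. If $2^{-i}|u-n|\le\frac14$, then \eqref{eq:stop} bounds the product by $|\sin(2\pi2^{-i}(u-n))|^p$. The nearest integer gives the second bound in \eqref{eq:stop2}. For the first bound, take an odd integer within $\frac14$ of $u$ if there is one. Otherwise take an even integer within $\frac34$ of $u$.

Fix $\xi$ and let $\xi^{(k)}=A^{-k}\xi$. Call $k$ \emph{passing} if $\xi^{(k)}=2^tn+\epsilon$ with $n\in\Z^2$ and $|\epsilon|_\infty\le\frac34$. In that case
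\[
\xi^{(k+1)}=B^{-1}n+A^{-1}\epsilon,\qquad|A^{-1}\epsilon|\le|\epsilon|/8<\tfrac14 .
\]
If $k+1$ is passing too, the point of $2^t\Z^2$ that makes it so must be $B^{-1}n$. By induction, after $l\ge1$ consecutive passing indices the next point is within $2\cdot8^{-l}$ of $\Z^2$. By \eqref{eq:stop2}, a non-passing index preceded by $l\ge0$ passing ones therefore contributes a factor at most $\min(\vartheta,2\pi8^{-l})^p\le\vartheta^{p(l+1)}$.

Let $k_0$ be the first index from which on all indices are passing. Multiplying the factors gives $|\hat\phi(\xi)|\le\vartheta^{pk_0}$. If $\xi^{(k_0)}=2^tn+\epsilon$, then $A^{-i}2^tn\in\Z^2$ for all $i\ge0$, which forces $n=0$. Hence $|\xi|\le2\lambda_1^{k_0}$, and
\[
|\hat\phi(\xi)|\le C(1+|\xi|)^{-p\log(1/\vartheta)/\log\lambda_1}.
\]
Choose $p\ge r$ so large that the exponent is below $-r-3$. The same decay holds for $\widehat{\psi^e}$. By compact support it also holds for all derivatives.

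\emph{Orthonormality.} We use Cohen's argument (see \cite[Ch.~6]{Dau}). The continuous periodic function $\Sigma(\xi)=\sum_n|\hat\phi(\xi+n)|^2$ satisfies $\Sigma(0)=1$ and
\[
\Sigma(A\xi)=\sum_\zeta|M_0(B(\xi+\zeta))|^2\,\Sigma(\xi+\zeta),
\]
where the weights add up to one. The square $[-\frac12,\frac12]^2$ is mapped into itself by $A^{-1}$, and $M_0(2^{-t}\xi)\ne0$ on it. So if $\Sigma$ attains its maximum or minimum at a point $\xi$ of this square, it does so at every $A^{-k}\xi$, and hence at $0$. Thus $\Sigma\equiv1$. The remaining MRA properties are standard. \qed

\subsection{Auxiliary Results}

From now on we use orthonormal coordinates $(x_1,x_2)$ along the eigenvectors of $A$. Fix a large level $j$ and one wavelet $\psi=\psi^e$. Put
\[
b=\lambda_2^j,\qquad a=\lambda_1^j=b^K,\qquad\tau=(ab)^{-1/2},\qquad\delta=b^{-1/4},\qquad\Lambda=A^{-j}\Z^2 .
\]
The set $\Lambda$ is a square lattice with spacing $\tau$. Fix an even integer $L\ge100K$ and assume $r\ge3L$. Constants may depend on $L$ and on the MRA, but not on $j$ or $\gamma$.

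Let $g=m(D)\gamma$, where $m(\xi)$ is the complex conjugate of $\hat\psi(\xi_1/a,\xi_2/b)$. The coefficients $\ip\gamma{\psi_{j,k}}$ form the sequence $d=\tau g|_\Lambda$. From (C1) and the decay of $\hat\psi$ we get
\begin{equation}\label{eq:deriv}
\|\partial_1^{l_1}\partial_2^{l_2}g\|_\infty\le C\rho^{3/4}\rho^{l_1}b^{l_2},\qquad l_1+l_2\le L .
\end{equation}

\subsubsection{Filtered Curvelets}

We call $g$ a \emph{packet} of shape $(\omega,R_1,R_2)$, amplitude $\alpha$ and order $L$, centered at $x_\gamma$, if
\[
\hat g(\xi)=\alpha(R_1R_2)^{-1/2}e^{-2\pi ix_\gamma\cdot\xi}\,\Phi(\xi\cdot\omega/R_1,\ \xi\cdot\omega^\perp/R_2),
\]
where all derivatives of $\Phi$ up to order $L$ are bounded by $C(1+|\zeta|)^{-L}$. Such a packet satisfies
\begin{equation}\label{eq:space}
|g(x_\gamma+x)|\le C\alpha(R_1R_2)^{1/2}\big(1+R_1|x\cdot\omega|+R_2|x\cdot\omega^\perp|\big)^{-L}.
\end{equation}
Put $\beta=\rho|\omega_2|+\rho^{1/2}$. On the spectrum of $\gamma$ we have $|\xi_2|\le C\beta$ and $\beta\le C(|\xi_2|+\rho^{1/2})$.

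\begin{lem}\label{lem:packet}
Fix $C_0\ge1$. The function $g$ is a packet of order $L$ in the following two senses.
\begin{itemize}\itemsep0pt
\item[(a)] If $\rho\le C_0b^2$, it has shape $(\omega,\rho,\rho^{1/2})$ and amplitude $\min(\beta/b,b/\beta)^L$.
\item[(b)] If $\rho\ge b^2/C_0$, it has shape $(e_1,\rho,b)$ and amplitude $(b^2/\rho)^{1/4}(1+\rho/a)^{-L}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Here $\rho/a\le C\beta/b$. Each of the derivatives $\rho\,\omega\cdot\nabla$ and $\rho^{1/2}\omega^\perp\cdot\nabla$, applied to $m$, produces a factor $\mathcal O(\beta/b)$ and a derivative of $\hat\psi$.

If $\beta\le C_1b$, then $|A^{-j}\xi|\le C\beta/b$ on the spectrum. Since $\hat\psi$ vanishes to order $r$ at zero, all rescaled derivatives of $m$ up to order $L$ are $\mathcal O((\beta/b)^r)$. If $\beta>C_1b$ and $C_1$ is large, then $|\xi_2|\ge c\beta$ on the spectrum. The decay of $\hat\psi$ then gives the bound $C(b/\beta)^{r-L}$.

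(b) Note that $\rho^{-3/4}=(b^2/\rho)^{1/4}(\rho b)^{-1/2}$. Write $\xi=(\rho\zeta_1,b\zeta_2)$ and $w=1+|\zeta_2|+\rho/a$. On the spectrum $|\zeta_1|\le C$, and all derivatives of $\hat\psi$ at $A^{-j}\xi$ are $\mathcal O(w^{-r})$.

A $\zeta$-derivative of $m$ costs a factor $1+\rho/a\le w$. A $\zeta$-derivative of the window $\Phi_\gamma$ costs $C(1+b\rho^{-1/2}+\rho^{1/2}|\omega_2|)$. This is at most $Cw$, because $b\le C\rho^{1/2}$ and $\rho|\omega_2|\le C(b|\zeta_2|+\rho^{1/2})$. So the derivatives up to order $L$ are $\mathcal O(w^{L-r})=\mathcal O(w^{-2L})$.
\end{proof}

\subsubsection{An Auxiliary Frame}

Let $\mathcal Cf$ denote the curvelet coefficients of $f$. Let $\mathcal Mf$ denote its coefficients in the tensor product of two inhomogeneous Meyer wavelet bases of $L^2(\R)$, with independent scales $2^{k_1},2^{k_2}\ge1$. Choose radial functions $m_1,m_2$, smooth at scale $b^2$, such that $m_1^2+m_2^2=1$, $m_1=1$ for $|\xi|\le b^2$, and $m_2=1$ for $|\xi|\ge2b^2$. Then
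\[
\cF f=\big(\mathcal Cm_1(D)f,\ \mathcal Mm_2(D)f\big)
\]
is an isometry from $L^2(\R^2)$ into $\ell^2$.

Tile the plane by axis-parallel squares $Q$ of side $\delta$. Choose tensor-product cutoffs $\chi_Q$, supported in $2Q$ and smooth at scale $\delta$, with $\sum_Q\chi_Q^2=1$. Put
\[
\epsilon_j(\gamma)=\min(\beta/b,b/\beta)+\min(b^2/\rho,\rho/b^2)^{1/8}.
\]
Since $b=\lambda_2^j$ grows geometrically, $\sum_j\epsilon_j(\gamma)\le C$.

\begin{lem}\label{lem:sums}
\begin{itemize}
\item[(a)] Let $\rho\ge b^{3/4}$. There are polynomials $p_Q$, all but at most nine of them zero, such that
\[
\|(\chi_Q-p_Q)g\|\le Cb^{-3K},\qquad[\cF(p_Qg)]\le C\epsilon_j(\gamma).
\]
\item[(b)] Let $R$ be an axis-parallel rectangle with sides at most $\delta$, and let $P$ be a polynomial of degree less than $L$ with $\|P\one_R\|\le C$. Then $[\cF(\chi_QP\one_R)]\le Cb^4$.
\end{itemize}
\end{lem}

\begin{proof}
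(a) Let $p_Q$ be the Taylor polynomial of $\chi_Q$ at $x_\gamma$ of degree less than $L/2$. It vanishes unless $x_\gamma\in\supp\chi_Q$. In both cases of Lemma \ref{lem:packet} we have $R_1,R_2\ge cb^{3/8}$ and $\alpha\le C$. So \eqref{eq:space} gives
\[
\|(\chi_Q-p_Q)g\|\le C(b^{-3/8}/\delta)^{L/2}=Cb^{-L/16}\le Cb^{-3K}.
\]
Multiplication by $p_Q$ acts by differentiation on the Fourier side. Hence $p_Qg$ is a packet of order $L/2$ with the same shape and amplitude as $g$, and its spectrum lies in that of $\gamma$.

If $m_1(D)p_Qg\ne0$, then $\rho\le C_0b^2$ for a fixed $C_0$, and $m_1(D)p_Qg$ is a packet as in Lemma \ref{lem:packet}(a). Its spectrum meets the curvelet spectra for boundedly many pairs $(\rho',\omega')$. These have $\rho'\asymp\rho$ and make an angle $\mathcal O(\rho^{-1/2})$ with $\pm\omega$. For each pair, integration by parts bounds the coefficients by $C\alpha(1+|n-n_0|)^{-6}$. Here $n\in\Z^2$ indexes the lattice in (C2) and $n_0$ corresponds to $x_\gamma$. Thus $[\mathcal Cm_1(D)p_Qg]\le C\alpha^{1/2}\le C\epsilon_j(\gamma)$.

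If $m_2(D)p_Qg\ne0$, then $\rho\ge b^2/C_0$, and $m_2(D)p_Qg$ is a packet as in Lemma \ref{lem:packet}(b), with $R_1=\rho$ and $R_2=b$. Integration by parts bounds its Meyer coefficient with scales $(k_1,k_2)$ and position $(n_1,n_2)$ by
\[
C\alpha\prod_{i=1}^2\min\big((2^{k_i}/R_i)^{1/2},(R_i/2^{k_i})^2\big)\big(1+|n_i-2^{k_i}x_{\gamma,i}|\big)^{-4}.
\]
The square roots sum to at most $C\alpha^{1/2}\le C\epsilon_j(\gamma)$.

(b) The function $F=\chi_QP\one_R$ is a sum of boundedly many tensor products. Each factor has the form $|I|^{-1/2}v\one_I$, where $I$ is a side of $R$ and $v$ is bounded and smooth at scale $|I|$. Consider the Meyer coefficients of such a factor at scale $2^k$, and put $\lambda=2^k|I|$.

For $\lambda\le1$ they are $\mathcal O(\lambda^{1/2})$ and decay rapidly away from $I$. For $\lambda>1$, integration by parts gives endpoint terms of size $\lambda^{-1/2}$, which decay rapidly away from the endpoints. It also gives an interior term of size $\lambda^{-4}$, which decays rapidly away from $I$. Summing square roots over positions and scales yields $[\mathcal MF]\le C$.

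It remains to bound $[\mathcal Cm_1(D)F]$ and $[\mathcal M(1-m_2)(D)F]$. These involve only elements whose spectrum meets $\{|\xi|\le2b^2\}$. At most $Cb^4$ such elements are centered in any unit square. After filtering, each of them still decays rapidly away from its center at unit scale. Both quantities are therefore at most $Cb^4$.
\end{proof}

\subsubsection{Compression to Finitely Many Coordinates}

\begin{lem}\label{lem:compress}
Let $Y\subset\ell^2$ be a subspace of dimension at most $n$, where $n\ge1$. There is an isometry $J$ from $Y$ into a coordinate space of dimension at most $2n^7$ such that
\[
[Jy]\le2[y_1]+3n^6\|y_2\|_2^{1/2}\qquad\text{whenever }y=y_1+y_2\in Y\text{ with }y_1,y_2\in\ell^2.
\]
\end{lem}

\begin{proof}
The set $I=\{i:\|P_Ye_i\|\ge n^{-3}\}$ has at most $n^7$ elements. Let $J$ keep $y|_I$ and map $z=y|_{I^c}$ isometrically to at most $n$ further coordinates. Since $\|z\|_\infty\le n^{-3}\|y\|_2$,
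\[
\|z\|_2^2=\ip z{y_1}+\ip z{y_2}\le n^{-3}\big(\|y_1\|_1+\|y_2\|_2\big)\|y_1\|_1+\|z\|_2\|y_2\|_2 .
\]
It follows that $\|z\|_2\le n^{-3/2}[y_1]^2+2\|y_2\|_2$. The new coordinates therefore contribute at most $[y_1]+\sqrt2\,n^{3/4}\|y_2\|_2^{1/2}$. Finally, $[y|_I]\le[y_1]+n^{21/4}\|y_2\|_2^{1/2}$.
\end{proof}

\subsection{Construction of the Basis}

For the finitely many small $j$ we keep the wavelets. For large $j$ we construct an orthonormal basis of $\ell^2(\Lambda)$. We transfer it to $W_j$ by the map $v\mapsto\sum_kv(A^{-j}k)\psi^e_{j,k}$, separately for each $e$.

\emph{A hierarchical basis.} For $k\ge0$, tile the plane by axis-parallel \emph{$k$-boxes} of width $2^{-k}b^{-101}$ and height $b^{-2}$. Each $k$-box is the union of two $(k+1)$-boxes. Let $\cP_k\subset\ell^2(\Lambda)$ consist of the sequences that agree on each $k$-box with a polynomial of degree less than $L$. Let $P_k$ be the orthogonal projection onto $\cP_k$; it acts box by box.

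The eigendirections are irrational, so distinct lattice points have distinct first coordinates. Hence $\bigcup_k\cP_k$ is dense. Choose orthonormal bases of $\cP_0$ and of each $\cP_{k+1}\ominus\cP_k$, box by box, with boundedly many vectors in each $0$-box or $k$-box, respectively. Their union $\cH$ is an orthonormal basis of $\ell^2(\Lambda)$.

Let $k(\rho)$ be the least $k\ge0$ for which the $k$-boxes have width at most $1/(\rho b)$. Thus $k(\rho)=0$ for $\rho\le b^{100}$.

\emph{Spare vectors.} Put $k^*=k(b^{5000})$. A $0$-box contains at least $cb^{K-102}\ge cb^{5898}$ lattice points, while $\cP_{k^*}$ has dimension at most $Cb^{4900}$ on it. So for each square $Q$ we can select $\lceil2b^{721}\rceil$ vectors of $\cH$ that are orthogonal to $\cP_{k^*}$ and supported in $Q$. We call them \emph{spare}. Let $\cD_Q$ be their span, and let $\cD=\bigoplus_Q\cD_Q$.

\emph{A local unitary.} Let $E:\ell^2(\Lambda)\to L^2(\R^2)$ be the isometry that assigns the value $\tau^{-1}v(x)$ to the lattice cell of $x$. The space $Y_Q=\cF(\chi_QE\cP_0)$ has dimension at most $C\delta^2b^{103}\le b^{103}$. Lemma \ref{lem:compress} with $n=b^{103}$ gives an isometry $J_Q:Y_Q\to\cD_Q$, where the spare vectors serve as coordinates. Define
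\[
Gv=\sum_QJ_Q\cF(\chi_QEP_0v),\qquad U=G+G^*+(I-P_0-GG^*).
\]
Since $\sum_Q\chi_Q^2=1$, the operator $G$ maps $\cP_0$ isometrically into $\cD$, which is orthogonal to $\cP_0$. So $U$ is a self-adjoint unitary. It exchanges $\cP_0$ and $G\cP_0$ and fixes their orthogonal complement.

Our basis is $\{Uw:w\in\cH\}$. Each of $G$, $G^*$ and $P_0$ enlarges supports by at most $C\delta$, and the wavelets $\psi^e_{j,k}$ have supports of diameter at most $C/b$. This proves (i) and (ii) of Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:main}}

For $v\in\ell^2(\Lambda)$, put
\[
S(v)=\sum_w|\ip v{Uw}|^{1/2}=\sum_w|\ip{Uv}w|^{1/2},
\]
where $w$ runs over those vectors of $\cH$ for which $Uw$ gives a relevant function. The functional $S$ is subadditive. We will show that
\begin{equation}\label{eq:goal}
S(d)\le C\big(\epsilon_j(\gamma)+b^{-1}\big).
\end{equation}
Summing over $j$ and $e$ then proves the proposition, because the small levels contain only finitely many relevant functions.

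Let $\Omega$ be a union of $0$-boxes that contains a large fixed disc about the unit square and has bounded diameter. The relevant vectors are supported in $\Omega$, so there are at most $C\tau^{-2}=Cb^{K+1}$ of them. Call $v$ \emph{negligible} if $\|\one_\Omega v\|_2\le Cb^{-3K}$. Then $S(v)\le Cb^{K+1-3K/2}\le Cb^{-1}$. In particular, $\tau F|_\Lambda$ is negligible if $\|F\|_\infty\le Cb^{-3K}$.

If $\rho<b^{3/4}$ or $\rho>ab$, then $d$ is negligible by Lemma \ref{lem:packet} and \eqref{eq:space}. For all other $\rho$, Taylor's theorem and \eqref{eq:deriv} approximate $g$ by a polynomial on each $k(\rho)$-box with error at most $C\rho^{3/4}b^{-L}$. Therefore
\begin{equation}\label{eq:approx}
d-P_{k(\rho)}d\quad\text{is negligible.}
\end{equation}

\emph{Case I: $b^{3/4}\le\rho\le b^{100}$.} By \eqref{eq:approx} it suffices to bound $S(P_0d)$. We have $UP_0d=Gd$, and only $C\delta^{-2}\le b$ squares $Q$ contribute. For each of them write
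\[
\cF(\chi_QEP_0d)=\cF(p_Qg)+y_2 .
\]
By \eqref{eq:approx}, Lemma \ref{lem:sums}(a) and \eqref{eq:deriv},
\[
\|y_2\|_2\le Cb^{-3K}+C\tau\|\nabla g\|_\infty\le Cb^{-K/2+175}\le Cb^{-2800}.
\]
Lemmas \ref{lem:compress} and \ref{lem:sums}(a) now give $S(P_0d)\le C\epsilon_j(\gamma)+Cb\cdot b^{618-1400}$. This proves \eqref{eq:goal} in this case.

\emph{Single vectors.} For the remaining case we need the following bounds for $w\in\cH$:
\begin{equation}\label{eq:single}
S(w)\le Cb^4\quad\text{if $w$ is not spare},\qquad S(w)\le Cb^{541}\quad\text{if $w$ is spare}.
\end{equation}
If $w$ is spare, then $Uw$ is a unit vector in $\cP_0\oplus\cD$ supported in boundedly many squares. It involves at most $Cb^{721}$ vectors of $\cH$, which gives the second bound. If $w$ is neither spare nor in $\cP_0$, then $Uw=w$ and $S(w)\le1$.

Now let $w\in\cP_0$. Then $w=\tau(P\one_R)|_\Lambda$ for a $0$-box $R$ and a polynomial $P$ of degree less than $L$. The lattice spacing is much smaller than the sides of $R$. Comparing Riemann sums with integrals gives $\|P\one_R\|\le C$ and
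\[
\|Ew-P\one_R\|\le C(\tau b^{101})^{1/2}\le Cb^{-1400}.
\]
Only boundedly many $Q$ contribute to $Uw=Gw$. Lemmas \ref{lem:compress} and \ref{lem:sums}(b) give $S(w)\le Cb^4+Cb^{618-700}$. This proves \eqref{eq:single}.

\emph{Case II: $b^{100}<\rho\le ab$.} Let
\[
X=\{x:\ |x_1-x_{\gamma,1}|\le b/\rho,\ |x_2-x_{\gamma,2}|\le1\}.
\]
By Lemma \ref{lem:packet}(b) and \eqref{eq:space}, $d-\one_Xd$ is negligible. With \eqref{eq:approx}, it suffices to bound $S(d')$ for $d'=P_{k(\rho)}(\one_Xd)$.

For each $k\le k(\rho)$, at most $Cb^4$ of the $k$-boxes meet $X$, and $k(\rho)\le C\log b$. Hence $d'$ is a combination of at most $Cb^5$ vectors of $\cH$.

Next we bound its norm. By (C1), the part of $\gamma$ with frequencies $|\xi_2|\le b^2$ has squared norm at most $C\rho^{-3/2}\cdot\rho b^2$. Its wavelet coefficients obey the same bound, by orthonormality. The other part contributes at most $C\rho^{3/4}b^{-r}$ to $\|g\|_\infty$. Therefore
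\[
\|d'\|_2\le\|\one_Xd\|_2\le Cb\rho^{-1/4}.
\]
If $\rho\le b^{5000}$, then $d'\in\cP_{k^*}$ involves no spare vector. In this case \eqref{eq:single} gives
\[
S(d')\le Cb^5\cdot b^{1/2}\rho^{-1/8}\cdot b^4\le Cb^{-3}.
\]
If $\rho>b^{5000}$, it gives
\[
S(d')\le Cb^5\cdot b^{1/2}\rho^{-1/8}\cdot b^{541}\le Cb^{-78}.
\]
This proves \eqref{eq:goal}, and with it Proposition \ref{prop:main} and Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{AH} B.~Adcock and A.~C. Hansen. A generalized sampling theorem for stable reconstructions in arbitrary bases. \emph{J. Fourier Anal. Appl.}, 18:685--716, 2012.

\bibitem{AHKM} B.~Adcock, A.~C. Hansen, G.~Kutyniok, and J.~Ma. Linear stable sampling rate: optimality of 2D wavelet reconstructions from Fourier measurements. arXiv:1403.0172, 2014.

\bibitem{AHP2} B.~Adcock, A.~C. Hansen, and C.~Poon. Beyond consistent reconstructions: optimality and sharp bounds for generalized sampling, and application to the uniform resampling problem. \emph{SIAM J. Math. Anal.}, 45:3132--3167, 2013.

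\bibitem{AHP1} B.~Adcock, A.~C. Hansen, and C.~Poon. On optimal wavelet reconstructions from Fourier samples: linearity and universality of the stable sampling rate. \emph{Appl. Comput. Harmon. Anal.}, 36:387--415, 2014.

\bibitem{AFG} G.~S. Alberti, A.~Felisi, and I.~G\"uleken. On the sample complexity of Fourier compressed sensing: wavelets versus shearlets. arXiv:2607.20020, 2026.

\bibitem{Alp} B.~K. Alpert. A class of bases in $L^2$ for the sparse representation of integral operators. \emph{SIAM J. Math. Anal.}, 24:246--262, 1993.

\bibitem{BKZ} B.~G. Bodmann, G.~Kutyniok, and X.~Zhuang. Gabor shearlets. arXiv:1303.6556, 2013.

\bibitem{CD} E.~J. Cand\`es and D.~L. Donoho. New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities. \emph{Comm. Pure Appl. Math.}, 57:219--266, 2004.

\bibitem{Dau} I.~Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, Philadelphia, 1992.

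\bibitem{DV} M.~N. Do and M.~Vetterli. The contourlet transform: an efficient directional multiresolution image representation. \emph{IEEE Trans. Image Process.}, 14:2091--2106, 2005.

\bibitem{Don} D.~L. Donoho. Sparse components of images and optimal atomic decompositions. \emph{Constr. Approx.}, 17:353--382, 2001.

\bibitem{DS} D.~L. Donoho and P.~B. Stark. Uncertainty principles and signal recovery. \emph{SIAM J. Appl. Math.}, 49:906--931, 1989.

\bibitem{Dur} S.~Durand. $M$-band filtering and nonredundant directional wavelets. \emph{Appl. Comput. Harmon. Anal.}, 22:124--139, 2007.

\bibitem{GL} K.~Guo and D.~Labate. Optimally sparse multidimensional representation using shearlets. \emph{SIAM J. Math. Anal.}, 39:298--318, 2007.

\bibitem{Hal} P.~R. Halmos. Normal dilations and extensions of operators. \emph{Summa Brasil. Math.}, 2:125--134, 1950.

\bibitem{HZ} B.~Han and X.~Zhuang. Smooth affine shear tight frames with MRA structure. arXiv:1308.6205, 2013.

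\bibitem{KL} G.~Kutyniok and W.-Q. Lim. Compactly supported shearlets are optimally sparse. \emph{J. Approx. Theory}, 163:1564--1589, 2011.

\bibitem{Ma} J.~Ma. Generalized sampling reconstruction from Fourier measurements using compactly supported shearlets. arXiv:1501.00145, 2015.

\bibitem{MP} S.~Mallat and G.~Peyr\'e. Orthogonal bandlet bases for geometric images approximation. \emph{Comm. Pure Appl. Math.}, 61:1173--1212, 2008.

\bibitem{RS} A.~Ron and Z.~Shen. Affine systems in $L_2(\R^d)$: the analysis of the analysis operator. \emph{J. Funct. Anal.}, 148:408--447, 1997.

\bibitem{TW} J.~Tausch and J.~White. Multiscale bases for the sparse representation of boundary integral operators on complex geometry. \emph{SIAM J. Sci. Comput.}, 24:1610--1629, 2003.

\bibitem{Yin} R.~Yin. Construction of orthonormal quasi-shearlets based on quincunx dilation subsampling. arXiv:1602.04882, 2016.

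\bibitem{ZD} W.~Zhu and I.~Daubechies. Constructing curvelet-like bases and low-redundancy frames. arXiv:1910.06418, 2019.

\end{thebibliography}

\end{document}
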